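\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}
\usepackage{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand\R{\mathbb R}
\newcommand\C{\mathbb C}
\newcommand\Z{\mathbb Z}
\newcommand\M{\mathbb M}
\newcommand\cQ{\mathcal Q}
\newcommand\cH{\mathcal H}
\newcommand\sG{\mathscr G}
\newcommand\sP{\mathscr P}
\newcommand\ep{\varepsilon}
\newcommand\sym{\operatorname{sym}}
\newcommand\re{\operatorname{Re}}
\newcommand\im{\operatorname{Im}}
\newcommand\ho{{\rm hom}}
\newcommand\ip[2]{\langle #1,#2\rangle}

\title{The $G$-closure problem for corrugated plates}
\author{Claude}
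\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
The effective stiffnesses that can be produced by periodically corrugating a given elastic sheet are characterized, in the linear theory of shallow shells and for arbitrary anisotropy. In suitable variables their closure is a convex cone described by explicit $3\times3$ Hermitian matrix inequalities, and every point of its relative interior is attained by a smooth profile. For isotropic sheets the possible dependences on the thickness are identified as well.
\end{abstract}
\maketitle

\section{Introduction}
A basic question in the theory of composites, known as the $G$-closure problem, asks for all the effective tensors that can be obtained from prescribed ingredients by varying the microstructure. It was answered in the 1980s for mixtures of two isotropic conductors \cite{LC,T}, and later for elastic composites of very stiff and very soft phases \cite{MC,CS}. Complete answers for elastic ingredients with finite moduli are rare (see \cite{M,M2}).

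For plates, the most common microstructure requires a single ingredient: a flat sheet is given a periodic shape. Homogenized models for wrinkled plates and shells have been derived from Koiter's equations in \cite{AJMT,HMP}. In \cite{V} the starting point is three-dimensional nonlinear elasticity, and the amplitude of the wrinkles is comparable to the thickness and much smaller than their period. We work in this last regime, with the linear energy of a shallow shell (see \cite{CM} for its justification).

Let $\M$ be the space of real symmetric $2\times2$ matrices. A \emph{sheet} is described by a positive definite quadratic form $\cQ_0(e,\kappa)$ of the membrane strain $e\in\M$ and of the curvature $\kappa\in\M$. For a homogeneous layer of thickness $h$ and plane-stress elasticity tensor $\mathsf C$,
\begin{equation}\label{eq:layer}
\cQ_0(e,\kappa)=h\,e\cdot\mathsf Ce+\tfrac{h^3}{12}\,\kappa\cdot\mathsf C\kappa,
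\end{equation}
but multilayers are also allowed. A \emph{profile} is a function $\theta\in L^\infty(Y)$, where $Y:=\R^2/\Z^2$, representing the height of the mid-surface. The effective energy of the corrugated sheet is
\begin{equation}\label{eq:cell}
\cQ_0^\theta(e,\kappa):=\min_{u,w}\int_Y\cQ_0\big(e+\sym\nabla u-\theta(\kappa+\nabla^2w),\ \kappa+\nabla^2w\big)\,dy,
\end{equation}
the minimum being taken over $u\in W^{1,2}(Y;\R^2)$ and $w\in W^{2,2}(Y)$.

Restrictions valid for every profile have recently been found in the membrane approximation, in which the bending energy of the sheet is dropped. By \cite{NW,N,SFSR}, the kernel of the effective energy of a simply connected periodic shell is then a three-dimensional Lagrangian subspace of $\M\times\M$. In \cite{N} this is recast as an exact relation among the effective moduli, and the realizability of such kernels is explored numerically. When the bending energy is retained, the effective form is definite and has $21$ coefficients. For random profiles of an isotropic sheet, a self-consistent approximation in \cite{KN} predicts that the gain in bending stiffness and the loss in membrane stiffness follow opposite power laws. To our knowledge, the set of effective forms \eqref{eq:cell} has not been determined for any sheet.

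In this paper we determine it, up to closure, for every sheet. Let $R:\M\to\M$ be the cofactor map $RF:=(\operatorname{tr}F)\,Id-F$. Every positive definite quadratic form on $\M\times\M$ can be written in exactly one way as
\begin{equation}\label{eq:mixed}
\cQ(e,\kappa)=\kappa\cdot D\kappa+(Re-K\kappa)\cdot S^{-1}(Re-K\kappa),
\end{equation}
where $D,K,S$ are linear maps on $\M$, with $D$ and $S$ symmetric and positive definite. Here $D$ is the bending stiffness at zero membrane force, $RSR$ is the membrane compliance at zero curvature, and $K$ couples stretching and bending. Let $D_0,K_0,S_0$ correspond to $\cQ_0$. For a unit vector $n\in\R^2$ we set $N:=nn^T$ and
\begin{equation}\label{eq:rho}
\begin{gathered}
d(n):=N\cdot D_0N,\qquad s(n):=N\cdot S_0N,\\
\rho_-:=\min_{|n|=1}\sqrt{\frac{d(n)}{s(n)}},\qquad \rho_+:=\max_{|n|=1}\sqrt{\frac{d(n)}{s(n)}}.
\end{gathered}
\end{equation}
Given $\cQ$ as in \eqref{eq:mixed} and $\rho\ge0$, we consider the Hermitian operator
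\begin{equation}\label{eq:H}
H(\rho):=(D-D_0)-\rho^2(S-S_0)+i\rho\,\Omega,\qquad\Omega:=(K-K_0)-(K-K_0)^T.
\end{equation}

\begin{theorem}\label{thm:main}
Let $\cQ_0$ be a sheet. A positive definite quadratic form $\cQ$ is the limit of a sequence $\{\cQ_0^{\theta_m}\}$ of effective energies if and only if
\begin{equation}\label{eq:main}
D\ge D_0,\qquad H(\rho_-)\ge0,\qquad H(\rho_+)\le0.
\end{equation}
The triples $(D,K,S)$ satisfying \eqref{eq:main} form a closed convex cone with vertex $(D_0,K_0,S_0)$, of dimension $21$ if $\rho_-<\rho_+$, and of dimension $12$ if $\rho_-=\rho_+$. For every point of its relative interior there is a trigonometric polynomial $\theta$ such that $\cQ=\cQ_0^\theta$.
\end{theorem}

For an isotropic layer with Young modulus $E$ and Poisson ratio $\nu$ we have $\rho_-=\rho_+$, and \eqref{eq:main} reads
\begin{equation}\label{eq:iso}
D-D_0=\frac{E^2h^4}{12(1-\nu^2)}\,(S-S_0)\ge0,\qquad K=K^T.
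\end{equation}
Thus any increase in bending stiffness can be achieved, it determines the increase in membrane compliance, and any symmetric coupling can be added to it. The equalities in \eqref{eq:iso} are a counterpart at finite thickness of the exact relation in \cite{N}, and reflect the classical complex form of the equations of isotropic shells \cite{Nov}. For a general sheet they are replaced by two-sided bounds.

We also prove two complementary results. For an isotropic material, Theorem \ref{thm:thickness} characterizes the effective energy as a function of the thickness: the limits correspond exactly to the symmetric matrix functions which are holomorphic in a half-plane and have nonnegative real part. Theorem \ref{thm:amplitude} provides optimal upper bounds on $D$ and $S$ when the mean square amplitude of the profile is prescribed.

The proof of \eqref{eq:main} rests on the static-geometric analogy \cite{C}, used also in \cite{N,SFSR}. It turns \eqref{eq:cell} into a system for two Hessians in which the profile enters as a skew-symmetric perturbation. We test this system with suitable complex loads. The converse implication relies on reiterated homogenization \cite{AB} and on the lamination formula \cite{T,FM}.

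The main step is Proposition \ref{prop:shift}. Raising a plate by a constant height $c$ adds $cR$ to $K$ and leaves $D$ and $S$ unchanged. We show that, by inserting thin, finely corrugated ribs, one can in the limit add \emph{any} symmetric map to $K$, again with no change in $D$ and $S$. A very large coupling of this kind suppresses the oscillations of the correctors in all but two prescribed directions. The cell problem then reduces to a linear system with four unknowns, whose solutions generate the whole cone.

Section \ref{section:setting} contains the mixed formulation of \eqref{eq:cell}, and Section \ref{section:tools} three homogenization lemmas. The bounds \eqref{eq:main} are proved in Section \ref{section:bounds}, and their optimality in Sections \ref{section:responses} and \ref{section:optimal}. Section \ref{section:further} deals with the thickness and the amplitude.

\subsection{Notation}
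We endow $\M$ with the product $F\cdot F':=\operatorname{tr}(FF')$, and denote by $F\otimes F'$ the map $F''\mapsto(F'\cdot F'')F$. The map $R$ is symmetric and $R^2$ is the identity. Unit vectors $n,n',n_i$ always come with the matrices $N=nn^T$, $N'$, $N_i$, and for $\xi\in\R^2\setminus\{0\}$ we write $N_\xi:=\xi\xi^T/|\xi|^2$. Note that
\begin{equation}\label{eq:null}
N\cdot RN'=\det(n,n')^2,\qquad\text{and in particular}\qquad N\cdot RN=0.
\end{equation}
A unit vector is \emph{rational} if it is parallel to an element of $\Z^2\setminus\{0\}$.

For a space $\mathcal X$ we write $\mathcal X^2:=\mathcal X\times\mathcal X$. If $x\in\R^2$ and $F\in\M$, then $xF:=(x_1F,x_2F)\in\M^2$. We denote by $\iota_n:\R^2\to\M^2$ the map $x\mapsto xN$. If $b$ is a $2\times2$ matrix and $B$ is a linear map on $\M$, then $b\boxtimes B$ is the map on $\M^2$ with blocks $b_{\alpha\beta}B$. Finally,
$$J:=\begin{pmatrix}0&-1\\1&0\end{pmatrix}.$$
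Real operators are extended by linearity to complexified spaces, where the scalar product $\ip\cdot\cdot$ is antilinear in its first argument.

\section{Setting of the problem}\label{section:setting}
Let $\cQ$ be as in \eqref{eq:mixed}. The rotated membrane force $\psi:=\frac12R\,\partial_e\cQ$ and the moment $M:=\frac12\partial_\kappa\cQ$ satisfy
\begin{equation}\label{eq:law}
(M,Re)=L(\kappa,\psi),\qquad L:=\begin{pmatrix}D&-K^T\\K&S\end{pmatrix}.
\end{equation}
We call $L$ the \emph{tensor} of $\cQ$, and denote by $\sP$ the set of all such tensors. The correspondence $\cQ\mapsto L$ is a homeomorphism, and the form $(e,\kappa)\mapsto\cQ(e-\theta\kappa,\kappa)$ has tensor $L+\theta J\boxtimes R$.

Let $\cH:=\{\nabla^2w:w\in W^{2,2}(Y)\}$, and let $\Gamma$ be the orthogonal projection of $L^2(Y;\M)$ onto $\cH$. A field $p$ belongs to $\cH$ if and only if $\hat p(0)=0$ and $\hat p(\xi)\in\C N_\xi$ for every $\xi\in\Z^2\setminus\{0\}$. Hence, for a constant linear map $B$ on $\M$, the restriction of $\Gamma B$ to $\cH$ is the Fourier multiplier with symbol $N_\xi\cdot BN_\xi$. By \eqref{eq:null}, $R\cH$ is orthogonal to $\cH$. Arguing frequency by frequency, we also obtain the orthogonal decomposition
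\begin{equation}\label{eq:dec}
L^2(Y;\M)=\M\oplus\{\sym\nabla u:u\in W^{1,2}(Y;\R^2)\}\oplus R\cH.
\end{equation}

A bounded measurable field $A$ of linear maps on $\M^2$ is \emph{coercive} if $A(y)X\cdot X\ge c|X|^2$ for some $c>0$, for a.e.\ $y\in Y$ and all $X\in\M^2$. By the Lax--Milgram lemma, for every $X_0\in\M^2$ there is a unique \emph{corrector} $X\in\cH^2$ such that
\begin{equation}\label{eq:corr}
\int_YA(X_0+X)\cdot X'\,dy=0\qquad\text{for every }X'\in\cH^2.
\end{equation}
We set $A^\ho X_0:=\int_YA(X_0+X)\,dy$. Since $J\boxtimes R$ is skew-symmetric, for every $L\in\sP$ and every profile $\theta$ we may define
$$L^\theta:=(L+\theta J\boxtimes R)^\ho.$$

\begin{lemma}\label{lemma:mixed}
If $L_0$ is the tensor of $\cQ_0$, then $L_0^\theta$ is the tensor of $\cQ_0^\theta$.
\end{lemma}
\begin{proof}
The integrand in \eqref{eq:cell} is a uniformly positive definite form of
$$\tilde e:=e+\sym\nabla u,\qquad\tilde\kappa:=\kappa+\nabla^2w.$$
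Thus the minimum is attained and, by Jensen's inequality, $\cQ_0^\theta$ is positive definite. At a minimizer, define $\tilde\psi$ and $\tilde M$ by
$$(\tilde M,R\tilde e)=(L_0+\theta J\boxtimes R)(\tilde\kappa,\tilde\psi).$$
The Euler--Lagrange equations state that $\tilde M\perp\cH$, and that $R\tilde\psi$ is orthogonal to all symmetrized gradients. By \eqref{eq:dec}, $\tilde\psi\in\M+\cH$ and $R\tilde e\perp\cH$. Setting $\psi:=\int_Y\tilde\psi$ and $M:=\int_Y\tilde M$, we infer that $(\tilde\kappa-\kappa,\tilde\psi-\psi)$ is the corrector for $X_0=(\kappa,\psi)$. Therefore $L_0^\theta(\kappa,\psi)=(M,Re)$.

On the other hand, differentiating \eqref{eq:cell} we find $\psi=\frac12R\,\partial_e\cQ_0^\theta$ and $M=\frac12\partial_\kappa\cQ_0^\theta$. In particular $(\kappa,\psi)$ ranges over $\M^2$ as $(e,\kappa)$ does, and the conclusion follows from \eqref{eq:law}.
\end{proof}

\begin{remark}
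For the layer \eqref{eq:layer},
$$\cQ_0(e-\theta\kappa,\kappa)=\int_{\theta-h/2}^{\theta+h/2}(e-x_3\kappa)\cdot\mathsf C(e-x_3\kappa)\,dx_3,$$
so that \eqref{eq:cell} is the Kirchhoff--Love energy of the body $\{|x_3-\theta|<h/2\}$. For smooth $\theta$, replacing $u$ with $u+\theta\nabla w$ turns $\sym\nabla u-\theta\nabla^2w$ into Marguerre's strain $\sym(\nabla u+\nabla w\,\nabla\theta^T)$. Formula \eqref{eq:cell} is invariant under dilations of the period. Hence the slopes of a smooth profile can be made as small as desired, whatever its amplitude.
\end{remark}

\section{Reiterated homogenization and penalization}\label{section:tools}
The first lemma is a form of the principle of reiterated homogenization (see \cite{AB}). We include the proof, since our operator is of fourth order and is not symmetric.

\begin{lemma}\label{lemma:reit}
{\rm(i)} Let $\{A_m\}$ be uniformly bounded and uniformly coercive, with $A_m\to A$ in measure. Then $A_m^\ho\to A^\ho$.

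{\rm(ii)} Let $A^1,\dots,A^r$ be coercive fields. Let $\{Y_j^m\}_{j=1}^r$ and $\{Y_j\}_{j=1}^r$ be measurable partitions of $Y$, with $1_{Y_j^m}\to1_{Y_j}$ in $L^1(Y)$ as $m\to\infty$. Then the fields $A_m(y):=\sum_j1_{Y_j^m}(y)A^j(my)$, $m\in\mathbb N$, satisfy
$$A_m^\ho\to\Big(\sum_j1_{Y_j}(A^j)^\ho\Big)^\ho.$$
\end{lemma}
\begin{proof}
Fix $X_0$, and let $X_m$ be the corrector of $A_m$. In case (i), let $X$ be the corrector of $A$. By coercivity and dominated convergence,
$$\|X_m-X\|_{L^2}\le C\|(A_m-A)(X_0+X)\|_{L^2}\to0,$$
and the assertion follows.

In case (ii), $\{X_m\}$ is bounded in $L^2$. By \cite[Proposition 1.14]{A}, if $\{U_m\}$ is bounded in $W^{1,2}$, then along a subsequence $\nabla U_m$ two-scale converges to a field $\nabla U(y)+\nabla_zU^1(y,z)$, with $U^1$ periodic in $z$. When $U_m$ is a gradient, both terms are symmetric, and hence are Hessians. Thus, along a subsequence, $X_m$ two-scale converges to $X(y)+X^1(y,z)$, where $X\in\cH^2$ and $X^1\in L^2(Y;\cH^2)$.

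The factors $1_{Y_j^m}(y)$ and $A^j(my)$ can be approximated in $L^2$, uniformly for large $m$, by uniformly bounded smooth functions of $y$ and of $my$, respectively. Therefore the fluxes $A_m(X_0+X_m)$ two-scale converge to
$$\sum_j1_{Y_j}(y)A^j(z)\big(X_0+X(y)+X^1(y,z)\big).$$
We test \eqref{eq:corr} with the Hessians of $m^{-2}\eta(y)\varphi(my)$, where $\eta\in C^\infty(Y)$ and $\varphi\in C^\infty(Y;\R^2)$. In the limit we find that, for a.e.\ $y\in Y_j$, $X^1(y,\cdot)$ is the corrector of $A^j$ for the datum $X_0+X(y)$. The fluxes then converge weakly to $\sum_j1_{Y_j}(A^j)^\ho(X_0+X)$, and this field is orthogonal to $\cH^2$. Each $(A^j)^\ho$ is coercive, by \eqref{eq:corr} and Jensen's inequality. This identifies $X$, and the limit of the mean fluxes.
\end{proof}

Next, we recall the lamination formula (cf.\ \cite{T,FM}).

\begin{lemma}\label{lemma:lam}
Let $n$ be parallel to $\xi\in\Z^2\setminus\{0\}$, let $f\in(0,1)$, and let $A_1,A_2$ be constant and coercive. Let $A:=A_1$ on $Y_1:=\{y:\xi\cdot y\in(0,f)+\Z\}$, and $A:=A_2$ elsewhere. Then, with $[A]:=A_1-A_2$,
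\begin{equation}\label{eq:lam}
A^\ho=fA_1+(1-f)A_2-f(1-f)[A]\,\iota_n\big(\iota_n^T((1-f)A_1+fA_2)\iota_n\big)^{-1}\iota_n^T[A].
\end{equation}
\end{lemma}
\begin{proof}
For $x\in\R^2$ the field $X:=(1_{Y_1}-f)\iota_nx$ belongs to $\cH^2$. It solves \eqref{eq:corr} if $\iota_n^TA(X_0+X)$ is constant, that is, if
$$\iota_n^T[A]X_0+\iota_n^T((1-f)A_1+fA_2)\iota_nx=0.$$
The mean flux equals $(fA_1+(1-f)A_2)X_0+f(1-f)[A]\iota_nx$.
\end{proof}

The third lemma describes the effect of a large constant coupling. Given a symmetric map $B$ on $\M$, let
$$\cH_B:=\{p\in\cH:\Gamma Bp=0\}=\{p\in\cH:\hat p(\xi)=0\text{ whenever }N_\xi\cdot BN_\xi\ne0\}.$$
We define $A^{\ho,B}$ in the same way as $A^\ho$, with $\cH$ replaced by $\cH_B$ both for the corrector and for the test fields in \eqref{eq:corr}.

\begin{lemma}\label{lemma:pen}
If $A$ is coercive and $B$ is symmetric, then
$$\lim_{\Lambda\to+\infty}\big\{(A+\Lambda J\boxtimes B)^\ho-\Lambda J\boxtimes B\big\}=A^{\ho,B}.$$
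\end{lemma}
\begin{proof}
Fix $X_0$. As the elements of $\cH$ have zero mean, the corrector $X_\Lambda$ satisfies
\begin{equation}\label{eq:pen}
\int_YA(X_0+X_\Lambda)\cdot X'\,dy+\Lambda\int_Y(J\boxtimes B)X_\Lambda\cdot X'\,dy=0\quad\text{for every }X'\in\cH^2.
\end{equation}
For the same reason, the map in braces sends $X_0$ to $\int_YA(X_0+X_\Lambda)\,dy$. The second integral in \eqref{eq:pen} vanishes for $X'=X_\Lambda$, so that $\{X_\Lambda\}$ is bounded in $L^2$. Let $X$ be a weak cluster point. Dividing \eqref{eq:pen} by $\Lambda$, we obtain $X\in\cH_B^2$. If $X'\in\cH_B^2$, the second integral in \eqref{eq:pen} vanishes by the symmetry of $B$, whence $\int_YA(X_0+X)\cdot X'\,dy=0$. These two properties determine $X$, and the mean fluxes converge to $A^{\ho,B}X_0$.
\end{proof}

\section{The bounds}\label{section:bounds}
Fix a sheet $L_0\in\sP$ and a profile $\theta$ with mean value $\bar\theta$. Let $D,K,S$ be the blocks of $L_0^\theta$. We denote by $d$ and $s$ the restrictions of $\Gamma D_0$ and $\Gamma S_0$ to $\cH$, which are the multipliers with the symbols \eqref{eq:rho}. We also introduce
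$$T:\cH\to\cH,\quad Tp:=\Gamma(K_0+\theta R)p,\qquad\qquad V:\M\to\cH,\quad VF:=\Gamma(\theta RF).$$
The multipliers associated to $K_0$ and $K_0^T$ coincide. Hence $T$ is self-adjoint, and the corrector $(p,q)$ for the datum $(\kappa,\psi)$ solves
\begin{equation}\label{eq:system}
dp-Tq=V\psi,\qquad Tp+sq=-V\kappa.
\end{equation}
Setting $K':=K-K_0-\bar\theta R$ and averaging the flux, we have
\begin{equation}\label{eq:means}
(D-D_0)\kappa-K'^T\psi=-V^Tq,\qquad K'\kappa+(S-S_0)\psi=V^Tp.
\end{equation}

\begin{theorem}\label{thm:bounds}
For every profile, $H(\rho)\ge0$ if $0\le\rho\le\rho_-$, and $H(\rho)\le0$ if $\rho\ge\rho_+$. In particular, $D\ge D_0$ and $S\ge S_0$.
\end{theorem}
\begin{proof}
Let $F$ be a complex symmetric matrix. We take $\kappa=F$ and $\psi=i\rho F$ in \eqref{eq:system}, and set $g:=q-i\rho p$. Since $K'-K'^T=\Omega$, equations \eqref{eq:means} and \eqref{eq:system} give, respectively,
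$$V^Tg=-H(\rho)F\qquad\text{and}\qquad Tg=dp+i\rho sq.$$
By the second equation in \eqref{eq:system},
\begin{equation}\label{eq:id1}
\begin{aligned}
\ip F{H(\rho)F}&=-\ip{VF}g=\ip p{dp+i\rho sq}+\ip q{sg}\\
&=\ip g{sg}+\ip p{(d-\rho^2s)p}.
\end{aligned}
\end{equation}
By the first one,
$$i\rho\ip F{H(\rho)F}=\ip{i\rho VF}g=\ip p{dg}-\ip q{dp+i\rho sq},$$
and multiplying by $-i\rho$ we obtain
\begin{equation}\label{eq:id2}
\rho^2\ip F{H(\rho)F}=-\ip g{dg}+\ip q{(d-\rho^2s)q}.
\end{equation}
The multiplier $d-\rho^2s$ is nonnegative if $\rho\le\rho_-$, and nonpositive if $\rho\ge\rho_+$. The two assertions on $H$ follow from \eqref{eq:id1} and \eqref{eq:id2}. Finally, $D-D_0=H(0)\ge0$, and the real part of $H(\rho_+)\le0$ yields $\rho_+^2(S-S_0)\ge D-D_0$.
\end{proof}

\begin{remark}
The set of effective tensors is not closed. Indeed, if $D=D_0$, then \eqref{eq:id1} with $\rho=0$ forces $p=q=0$ for every $F$. Hence $V=0$, $\theta$ is constant, and $K-K_0$ is a multiple of $R$. By contrast, \eqref{eq:main} holds for $D=D_0$, $S=S_0$, and every symmetric $K-K_0$.
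\end{remark}

\section{Identification of the attainable responses}\label{section:responses}
Our constructions apply to all sheets at the same time. Since this is needed in Section \ref{section:further}, we regard a profile as acting on the whole of $\sP$.

\begin{definition}
The \emph{response} of a profile $\theta$ is the function $L\in\sP\mapsto L^\theta-L$. We denote by $\sG$ the closure of the set of responses in the topology of pointwise convergence. Thus $G\in\sG$ if, for every finite subset of $\sP$, there is a sequence of responses converging to $G$ on that subset.
\end{definition}

Clearly $0\in\sG$. By Theorem \ref{thm:bounds}, $G(L)X\cdot X\ge0$ for all $G\in\sG$, $L\in\sP$, and $X\in\M^2$. If $\{Y_j\}$ is a finite measurable partition of $Y$ and $G_j\in\sG$, then
\begin{equation}\label{eq:mix}
L\mapsto\Big(L+\sum_j1_{Y_j}G_j(L)\Big)^\ho-L\qquad\text{belongs to }\sG.
\end{equation}
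Indeed, when the $G_j$ are the responses of profiles $\theta_j$, this is Lemma \ref{lemma:reit}(ii) for the profiles $\sum_j1_{Y_j}(y)\theta_j(my)$. The general case follows from Lemma \ref{lemma:reit}(i).

For $L\in\sP$ with blocks $D,K,S$ we consider the invertible matrices
\begin{equation}\label{eq:ab}
a_L(n):=\iota_n^TL\iota_n=\begin{pmatrix}N\cdot DN&-N\cdot KN\\N\cdot KN&N\cdot SN\end{pmatrix},\qquad b_L(n):=-Ja_L(n)^{-1}J.
\end{equation}

\begin{proposition}\label{prop:shift}
If $G\in\sG$ and $B$ is a symmetric linear map on $\M$, then $G+J\boxtimes B\in\sG$.
\end{proposition}
\begin{proof}
\emph{Step 1: Vertical translations.} Since $R(\M+\cH)\perp\cH$, adding a constant $c$ to a profile does not affect the correctors, and adds $cJ\boxtimes R$ to the response. The statement is therefore true for $B=cR$ (cf.\ the translation in \cite{CLM}).

\smallskip
\emph{Step 2: Parallel ridges.} Let $n'$ be rational, let $P:=RN'$, and let $\lambda>0$. Consider the profile taking the values $\pm\sqrt\lambda$ on strips of equal width with normal $n'$. By \eqref{eq:lam} and \eqref{eq:null}, its response is $\lambda\,b\boxtimes(P\otimes P)$, where $b:=b_L(n')$. By Step 1, for every $c\in\R$ the function
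$$W:=\lambda\,b\boxtimes(P\otimes P)+c\,J\boxtimes R$$
belongs to $\sG$. As $\lambda$ and $c$ are arbitrary, so does $W/f$ for every $f\in(0,1)$.

\smallskip
\emph{Step 3: Thin ribs.} Let $n$ be rational and not parallel to $n'$, so that $\alpha:=P\cdot N>0$. We laminate $A_1=L+W/f$ and $A_2=L+G$ with normal $n$, in the proportions $f$ and $1-f$. As $f\to0$,
$$f[A]\to W,\qquad f\,\iota_n^T((1-f)A_1+fA_2)\iota_n\to\iota_n^TW\iota_n=\lambda\alpha^2b,$$
where we used \eqref{eq:null}. The last matrix is invertible. Hence \eqref{eq:lam} and \eqref{eq:mix} imply
$$G+W-W\iota_n(\lambda\alpha^2b)^{-1}\iota_n^TW\in\sG.$$
For $x\in\R^2$ and $X\in\M^2$ we have
\begin{align*}
W\iota_nx&=\lambda\alpha\,(bx)P+c\,(Jx)RN,\\
\iota_n^TWX&=\lambda\alpha\,b\,(P\cdot X_1,P\cdot X_2)+c\,J\,(RN\cdot X_1,RN\cdot X_2).
\end{align*}
Therefore the terms of order $\lambda$ cancel, and
\begin{align*}
W-W\iota_n(\lambda\alpha^2b)^{-1}\iota_n^TW={}&c\,J\boxtimes R-\frac c\alpha\,J\boxtimes(P\otimes RN+RN\otimes P)\\
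&-\frac{c^2}{\lambda\alpha^2}\,(Jb^{-1}J)\boxtimes(RN\otimes RN).
\end{align*}
We let $\lambda\to+\infty$, and remove the first term by Step 1. This proves the statement for every real multiple of
\begin{equation}\label{eq:gen}
RN'\otimes RN+RN\otimes RN'.
\end{equation}
Since $\sG$ is closed, the same holds for arbitrary unit vectors $n$ and $n'$. The matrices $RN$ span $\M$, so that the maps \eqref{eq:gen} span all symmetric maps on $\M$. The proof is concluded by adding finitely many of them in succession.
\end{proof}

\begin{corollary}\label{cor:pen}
If $B$ is symmetric, then \eqref{eq:mix} remains true with $(\cdot)^{\ho,B}$ in place of $(\cdot)^\ho$. In particular, $\sG$ is convex.
\end{corollary}
\begin{proof}
By Proposition \ref{prop:shift}, we may add $\Lambda J\boxtimes B$ to each $G_j$, apply \eqref{eq:mix}, and subtract $\Lambda J\boxtimes B$. The first assertion then follows from Lemma \ref{lemma:pen}. If $B$ is the identity, then $\cH_B=\{0\}$, and we obtain $\sum_j|Y_j|G_j\in\sG$.
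\end{proof}

We now realize a finite-dimensional version of \eqref{eq:system}--\eqref{eq:means} with freely prescribed data. Let $n_1,n_2$ be unit vectors, let $v_1,v_2\in\M$, and let $(t_{jl})$ be a real symmetric $2\times2$ matrix. For $L\in\sP$ and $(\kappa,\psi)\in\M^2$, consider the system
\begin{equation}\label{eq:two}
a_L(n_j)x^j+J\Big(\sum_{l=1}^2t_{jl}x^l+(v_j\cdot\kappa,v_j\cdot\psi)\Big)=0,\qquad j=1,2,
\end{equation}
in the unknowns $x^j=(p_j,q_j)\in\R^2$. It is uniquely solvable, because the symmetric part of its matrix is positive definite. We call
\begin{equation}\label{eq:twoflux}
G(L)(\kappa,\psi):=\sum_{j=1}^2(Jx^j)v_j=(-q_1v_1-q_2v_2,\ p_1v_1+p_2v_2)
\end{equation}
a \emph{two-mode function}.

\begin{proposition}\label{prop:two}
If $G_1,\dots,G_r$ are two-mode functions and $B$ is symmetric, then $G_1+\dots+G_r+J\boxtimes B\in\sG$.
\end{proposition}
\begin{proof}
Positive multiples of a two-mode function are obtained by rescaling $v_1$ and $v_2$. By convexity and Proposition \ref{prop:shift}, it is thus enough to consider a single two-mode function $G$, with $B=0$. By continuity, we may assume that $n_1$ and $n_2$ are parallel to linearly independent primitive vectors $\xi_1,\xi_2\in\Z^2$.

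Let $B_\infty:=RN_1\otimes RN_2+RN_2\otimes RN_1$. By \eqref{eq:null},
$$N\cdot B_\infty N=2\det(n,n_1)^2\det(n,n_2)^2.$$
Hence $\cH_{B_\infty}$ consists of the fields $g_1(\xi_1\cdot y)N_1+g_2(\xi_2\cdot y)N_2$, where $g_1,g_2\in L^2(\R/\Z)$ have zero mean. Since $N_1$ and $N_2$ are linearly independent, there are symmetric maps $B_0,B_1,B_2,B_{12}$ such that
$$N_j\cdot B_0N_j=t_{jj},\qquad B_jN_j=v_j,\qquad N_1\cdot B_{12}N_2=t_{12}.$$
Set $\phi_j(y):=\operatorname{sign}\sin(2\pi\xi_j\cdot y)$ and
$$A:=L+J\boxtimes(B_0+\phi_1B_1+\phi_2B_2+\phi_1\phi_2B_{12}).$$
The field $A-L$ takes at most four values, each of which belongs to $\sG$ by Proposition \ref{prop:shift}. By Corollary \ref{cor:pen}, the function $L\mapsto A^{\ho,B_\infty}-L$ belongs to $\sG$.

Let $X_0=(\kappa,\psi)$, and let $X:=\phi_1x^1N_1+\phi_2x^2N_2\in\cH_{B_\infty}^2$, with $x^1,x^2$ given by \eqref{eq:two}. As $\phi_j^2=1$, the flux $A(X_0+X)$ is a combination of $1$, $\phi_1$, $\phi_2$, and $\phi_1\phi_2$ with constant coefficients. The coefficient of $\phi_1$ is
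$$(J\boxtimes B_1)X_0+(L+J\boxtimes B_0)(x^1N_1)+(Jx^2)B_{12}N_2,$$
and it is annihilated by $\iota_{n_1}^T$ in view of \eqref{eq:two}. In the same way, the coefficient of $\phi_2$ is annihilated by $\iota_{n_2}^T$. The variables $\xi_1\cdot y$ and $\xi_2\cdot y$ are independent and uniformly distributed modulo $1$. We deduce that the flux is orthogonal to $\cH_{B_\infty}^2$, and that
$$A^{\ho,B_\infty}X_0=(L+J\boxtimes B_0)X_0+(Jx^1)v_1+(Jx^2)v_2.$$
Thus $G+J\boxtimes B_0\in\sG$, and $G\in\sG$ by Proposition \ref{prop:shift}.
\end{proof}

\section{Optimality of the bounds: construction of the profiles}\label{section:optimal}
In this section the sheet $L_0$ is fixed, and $\mathcal C$ is the set of the tensors in $\sP$ satisfying \eqref{eq:main}.

\begin{theorem}\label{thm:closure}
Every element of $\mathcal C$ is the limit of a sequence $\{L_0^{\theta_m}\}$.
\end{theorem}
\begin{proof}
Let $n_1$ and $n_2$ realize the minimum and the maximum in \eqref{eq:rho}, respectively. We consider two-mode functions with these directions and with $t_{jj}=-N_j\cdot K_0N_j$. Let $\beta_j:=(d(n_j)s(n_j))^{1/4}$ and $t_{12}=\beta_1\beta_2t$. Replacing $v_j$ with $\beta_jv_j$ and $x^j$ with $x^j/\beta_j$ leaves \eqref{eq:twoflux} unchanged, and for $L=L_0$ it turns \eqref{eq:two} into
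\begin{align*}
\rho_-p_1-tq_2&=v_1\cdot\psi,& tp_1+\rho_+^{-1}q_2&=-v_2\cdot\kappa,\\
\rho_+p_2-tq_1&=v_2\cdot\psi,& tp_2+\rho_-^{-1}q_1&=-v_1\cdot\kappa.
\end{align*}
The two rows are independent systems, with determinants
$$\sigma_1:=\frac{\rho_-}{\rho_+}+t^2,\qquad\sigma_2:=\frac{\rho_+}{\rho_-}+t^2.$$
Solving them, we find that the blocks of $G(L_0)$, arranged as in \eqref{eq:law}, are
\begin{equation}\label{eq:blocks}
\begin{aligned}
\Delta D&=\frac{\rho_+}{\sigma_2}\,v_1\otimes v_1+\frac{\rho_-}{\sigma_1}\,v_2\otimes v_2,\\
\Delta S&=\frac1{\rho_+\sigma_1}\,v_1\otimes v_1+\frac1{\rho_-\sigma_2}\,v_2\otimes v_2,\\
\Delta K&=-\frac t{\sigma_1}\,v_1\otimes v_2-\frac t{\sigma_2}\,v_2\otimes v_1.
\end{aligned}
\end{equation}
Let $L\in\mathcal C$. By Proposition \ref{prop:two}, it suffices to write $L-L_0$ as a finite sum of tensors \eqref{eq:blocks}, up to a symmetric term in the block $K$.

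\medskip
\noindent\textbf{Case 1: $\rho_-=\rho_+=\rho$.} Here \eqref{eq:main} means that $\Omega=0$ and $D-D_0=\rho^2(S-S_0)\ge0$. For $t=0$ and $v_2=0$, \eqref{eq:blocks} reduces to $\Delta D=\rho^2\Delta S=\rho\,v_1\otimes v_1$ and $\Delta K=0$. The conclusion follows from the spectral theorem.

\medskip
\noindent\textbf{Case 2: $\rho_-<\rho_+$.} For a tensor with blocks $\Delta D,\Delta K,\Delta S$, set
$$P_-:=\rho_-^{-1}\Delta D-\rho_-\Delta S,\qquad P_+:=\rho_+\Delta S-\rho_+^{-1}\Delta D,\qquad\Omega:=\Delta K-\Delta K^T.$$
The triple $(P_-,P_+,\Omega)$ depends linearly on the tensor, and determines it up to a symmetric term in $\Delta K$. For $L-L_0$, conditions \eqref{eq:main} give $P_-+i\Omega\ge0$ and $P_+-i\Omega\ge0$. By complex conjugation, $P_++i\Omega\ge0$ as well.

For the tensor \eqref{eq:blocks}, let $\gamma:=\sigma_1^{-1}-\sigma_2^{-1}>0$. Using
$$\frac{\rho_+}{\rho_-\sigma_2}-\frac{\rho_-}{\rho_+\sigma_1}=\Big(1-\frac{t^2}{\sigma_2}\Big)-\Big(1-\frac{t^2}{\sigma_1}\Big)=\gamma t^2,$$
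we obtain that $\gamma^{-1}(P_-,P_+,\Omega)$ equals
\begin{equation}\label{eq:rays}
\big(t^2v_1\otimes v_1+v_2\otimes v_2,\ \ v_1\otimes v_1+t^2v_2\otimes v_2,\ \ t(v_2\otimes v_1-v_1\otimes v_2)\big).
\end{equation}
The factor $\gamma$ can be absorbed into $v_1$ and $v_2$. By Lemma \ref{lemma:appendix}, the triple associated to $L-L_0$ is a finite sum of triples \eqref{eq:rays}.
\end{proof}

\begin{theorem}\label{thm:exact}
If $\bar L$ belongs to the relative interior of $\mathcal C$, then $\bar L=L_0^\theta$ for some trigonometric polynomial $\theta$.
\end{theorem}
\begin{proof}
Let $\mathcal V$ be the linear span of $\mathcal C-L_0$, and let $r$ be its dimension. Fix a simplex in $\mathcal V$ which contains the unit ball, with vertices $U_0,\dots,U_r$. Let $\Sigma$ be the standard simplex, and set $U(\tau):=\sum_j\tau_jU_j$ for $\tau\in\Sigma$. For $\ep>0$ small, Theorem \ref{thm:closure} provides profiles $\theta_j$ such that
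$$|L_0^{\theta_j}-\bar L-\ep U_j|\le\ep^2,\qquad j=0,\dots,r.$$
We divide $Y$ into consecutive strips $Y_j(\tau)$ of width $\tau_j$, and define
$$\theta_{\tau,m}(y):=\sum_j1_{Y_j(\tau)}(y)\theta_j(my),\qquad\Phi(\tau):=\Big(\sum_j1_{Y_j(\tau)}L_0^{\theta_j}\Big)^\ho.$$
The last coefficient field differs from the constant $\bar L$ by $O(\ep)$. Hence its correctors are $O(\ep)$ in $L^2$. Since they have zero mean,
$$|\Phi(\tau)-\bar L-\ep U(\tau)|\le C\ep^2,$$
with $C$ independent of $\tau$ and $\ep$.

By Lemma \ref{lemma:reit}, $\Phi$ is continuous, and $L_0^{\theta_{\tau_m,m}}\to\Phi(\tau)$ whenever $\tau_m\to\tau$. As $\Sigma$ is compact, we may fix $m$ such that $|L_0^{\theta_{\tau,m}}-\Phi(\tau)|\le\ep^2$ for every $\tau\in\Sigma$. The map $\tau\mapsto\theta_{\tau,m}$ is continuous into $L^2(Y)$ and bounded in $L^\infty(Y)$. The Fej\'er means of $\theta_{\tau,m}$ have the same properties, with the same bound, and converge in $L^2(Y)$ uniformly in $\tau$. Let $\tilde\theta_\tau$ be the Fej\'er mean of a sufficiently high order, independent of $\tau$. By Lemma \ref{lemma:reit}(i), the map
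$$\Psi(\tau):=\ep^{-1}\big(L_0^{\tilde\theta_\tau}-\bar L\big)$$
is continuous and satisfies $|\Psi-U|\le(C+2)\ep$. By Theorem \ref{thm:bounds}, it takes values in $\mathcal V$. If $(C+2)\ep\le1$, then $\tau\mapsto U^{-1}(U(\tau)-\Psi(\tau))$ maps $\Sigma$ into itself. By Brouwer's theorem it has a fixed point, at which $\Psi$ vanishes.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The conditions \eqref{eq:main} are linear matrix inequalities in $L-L_0$, and they imply $S\ge S_0$. Hence $\mathcal C$ is a closed convex cone with vertex $L_0$. If $\rho_-<\rho_+$, the inequalities are strict when $K=K_0$, $S-S_0$ is positive definite, and $D-D_0=\rho_-\rho_+(S-S_0)$. The dimension is then $21$. If $\rho_-=\rho_+$, the cone is parametrized by the symmetric maps $D-D_0\ge0$ and $K-K_0$, and its dimension is $12$. In view of Lemma \ref{lemma:mixed}, the remaining assertions are Theorems \ref{thm:bounds}, \ref{thm:closure}, and \ref{thm:exact}.
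\end{proof}

\section{The role of the thickness and of the amplitude}\label{section:further}
We first fix an isotropic material, $\mathsf C=\frac E{1-\nu^2}(I+\nu R)$, where $I$ is the identity on $\M$, $E>0$, and $|\nu|<1$. Let $L_h$ be the tensor of the layer \eqref{eq:layer}, with blocks
$$D_h=\frac{Eh^3}{12(1-\nu^2)}(I+\nu R),\qquad K_h=0,\qquad S_h=\frac1{Eh}(I-\nu R).$$
By \eqref{eq:null}, the symbols \eqref{eq:rho} are the constants $d=\rho\ell$ and $s=\ell/\rho$, where
$$\ell=\ell(h):=\frac h{\sqrt{12(1-\nu^2)}},\qquad\rho=\rho(h):=Eh\,\ell(h).$$
Let $\mathscr Z$ be the class of holomorphic functions $Z$ on $\{\re\zeta>0\}$, with values in the complexified linear maps on $\M$, such that $Z^T=Z$ and $\re Z\ge0$. Spectral representations of effective tensors by such functions are classical (see \cite{GP}, and \cite{AM} for skew-symmetric perturbations). For their realizability in planar conductivity we refer to \cite{M,MP}.

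\begin{theorem}\label{thm:thickness}
Let $\{\tilde L_h\}_{h>0}\subset\sP$, with blocks $\tilde D_h,\tilde K_h,\tilde S_h$. There exist profiles $\theta_m$, independent of $h$, such that $L_h^{\theta_m}\to\tilde L_h$ for every $h>0$, if and only if there exists $Z\in\mathscr Z$ such that, for every $h>0$,
\begin{equation}\label{eq:Z}
\tilde D_h=D_h+\rho\re Z(\ell),\qquad\tilde S_h=S_h+\rho^{-1}\re Z(\ell),\qquad\tilde K_h=\im Z(\ell).
\end{equation}
\end{theorem}
\begin{proof}
\emph{Step 1: Necessity.} For a given profile, $T$ and $V$ do not depend on $h$, and the solution of \eqref{eq:system} is
$$p=(\ell^2+T^2)^{-1}(\ell\rho^{-1}V\psi-TV\kappa),\qquad q=-(\ell^2+T^2)^{-1}(\ell\rho V\kappa+TV\psi).$$
By \eqref{eq:means}, the tensors $L_h^\theta$ satisfy \eqref{eq:Z} with
$$Z_\theta(\zeta):=i\bar\theta R+V^T(\zeta+iT)^{-1}V.$$
Since $T$ is real and self-adjoint, $Z_\theta\in\mathscr Z$. A sequence in $\mathscr Z$ which is bounded at one point is locally bounded, because the scalar functions $F\cdot ZF$, $F\in\M$, have nonnegative real part. By Vitali's theorem, a sequence in $\mathscr Z$ which converges at every positive rational number converges locally uniformly to an element of $\mathscr Z$. This proves the necessity of \eqref{eq:Z}.

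\smallskip
\emph{Step 2: Sufficiency.} Take $v_1=v$, $v_2=0$, $t_{11}=\lambda$, and $t_{12}=0$ in \eqref{eq:two}. For $L=L_h$ we obtain the system \eqref{eq:system} for scalar unknowns, with $T=\lambda$ and $VF=v\cdot F$. By the computation in Step 1, this two-mode function corresponds through \eqref{eq:Z} to $(\zeta+i\lambda)^{-1}v\otimes v$. By Proposition \ref{prop:two}, every function
\begin{equation}\label{eq:rational}
iB+\sum_{j=1}^r\frac{v_j\otimes v_j}{\zeta+i\lambda_j},\qquad B\text{ real symmetric},\ v_j\in\M,\ \lambda_j\in\R,
\end{equation}
can be approximated by functions $Z_\theta$ on any finite subset of $(0,+\infty)$.

Let now $Z\in\mathscr Z$. We apply the Herglotz representation theorem to $F\cdot ZF$ and polarize. This yields a real symmetric map $B$, and a finite measure $\Pi$ on $\R\cup\{\infty\}$ with values in the nonnegative real symmetric maps, such that
$$Z(\zeta)=iB+\int_{\R\cup\{\infty\}}\frac{1+i\lambda\zeta}{\zeta+i\lambda}\,d\Pi(\lambda).$$
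The kernel is continuous in $\lambda$, and for finite $\lambda$ it equals $i\lambda+(1+\lambda^2)(\zeta+i\lambda)^{-1}$. Approximating $\Pi$ by finitely many atoms in $\R$, we see that $Z$ is a pointwise limit of functions \eqref{eq:rational}. A diagonal argument provides profiles with $Z_{\theta_m}\to Z$ at every positive rational number. By Step 1, the convergence holds everywhere.
\end{proof}

We return to an anisotropic sheet, and prescribe the variance of the profile. Given a finite nonnegative measure $\mu$ on the unit circle $\mathbb S^1$, we set
$$D_\mu:=D_0+\int_{\mathbb S^1}\frac{RN\otimes RN}{s(n)}\,d\mu(n),\qquad S_\mu:=S_0+\int_{\mathbb S^1}\frac{RN\otimes RN}{d(n)}\,d\mu(n).$$

\begin{theorem}\label{thm:amplitude}
Assume that $K_0=0$.

{\rm(i)} For every profile $\theta$, the blocks of $L_0^\theta$ satisfy $D\le D_\mu$ and $S\le S_\mu$, where $\mu:=\sum_{\xi\ne0}|\hat\theta(\xi)|^2\delta_{\xi/|\xi|}$. The mass of $\mu$ is the variance of $\theta$.

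{\rm(ii)} For every $\mu$ there are profiles whose variances converge to $\mu(\mathbb S^1)$, and for which the blocks $(D,K,S)$ converge to $(D_\mu,0,S_\mu)$.
\end{theorem}
\begin{proof}
(i) For $(\kappa,\psi)=(F,0)$, \eqref{eq:system} and \eqref{eq:means} give
$$F\cdot(D-D_0)F=-\ip{VF}q=\ip p{dp}+\ip q{sq}\ge\ip q{sq}.$$
By the Cauchy--Schwarz inequality and Plancherel's identity,
$$F\cdot(D-D_0)F\le\ip{VF}{s^{-1}VF}=F\cdot(D_\mu-D_0)F.$$
The choice $(\kappa,\psi)=(0,F)$ yields in the same way $F\cdot(S-S_0)F\le\ip{VF}{d^{-1}VF}$.

(ii) We say that a pair $(L,\omega)$ is reachable if there are profiles with $L_0^{\theta_m}\to L$, $\int_Y\theta_m\to0$, and $\int_Y\theta_m^2\to\omega$. The set of reachable pairs is closed and contains $(L_0,0)$. Let $(L,\omega)$ be reachable, let $n$ be rational, and let $c\in\R$. We use the constant profile $cf^{-1/2}$ on strips with normal $n$ and area $f$, and rapidly oscillating copies of $\theta_m$ elsewhere. By Lemma \ref{lemma:reit}, the resulting tensors approximate \eqref{eq:lam} with
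$$A_1=L_0+cf^{-1/2}J\boxtimes R,\qquad A_2=L.$$
The mean and the mean square of the resulting profiles approximate $cf^{1/2}$ and $(1-f)\omega+c^2$. As $f\to0$ we have $fA_1\to0$ and $f^{1/2}[A]\to cJ\boxtimes R$, while $\iota_n^TA_1\iota_n=a_{L_0}(n)$ by \eqref{eq:null}. Hence
$$\big(L+c^2\,b_{L_0}(n)\boxtimes(RN\otimes RN),\ \omega+c^2\big)$$
is reachable. Since $b_{L_0}(n)=\operatorname{diag}(1/s(n),1/d(n))$, the statement follows by induction when $\mu$ is a finite sum of atoms at rational directions. The general case is obtained by approximation.
\end{proof}

\begin{remark}
For an isotropic layer $1/s(n)=Eh$, and the trace-free part of $RN$ has squared norm $1/2$. Therefore, among profiles with variance at most $\omega$, the supremum of the smallest eigenvalue of $D-D_0$ is exactly $Eh\omega/4$. It corresponds to the uniform measure on $\mathbb S^1$.
\end{remark}

\section{Appendix}
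We prove here the algebraic fact used in Case 2 of the proof of Theorem \ref{thm:closure}.

\begin{lemma}\label{lemma:appendix}
Let $P_-,P_+$ be symmetric maps on $\M$, and let $\Omega$ be skew-symmetric, with $P_\pm+i\Omega\ge0$. Then $(P_-,P_+,\Omega)$ is a finite sum of triples \eqref{eq:rays}, with $t\in\R$ and $v_1,v_2\in\M$.
\end{lemma}
\begin{proof}
Taking real parts, we have $P_\pm\ge0$. The triples with $t=0$ generate all the triples $(P,P',0)$ with $P,P'\ge0$. We may thus assume that $\Omega\ne0$, and we are free to subtract nonnegative maps from $P_-$ and $P_+$.

Since $\dim\M=3$, the kernel of $\Omega$ is spanned by a single matrix $F$. If $F\cdot P_\pm F>0$, we subtract from $P_\pm$ the map $(P_\pm F\otimes P_\pm F)/(F\cdot P_\pm F)$. The inequality $P_\pm+i\Omega\ge0$ is preserved, by the Cauchy--Schwarz inequality for this Hermitian form. In any case we are reduced to $P_\pm F=0$, so that the three maps act on the plane $F^\perp$.

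On this plane, $\det(P_\pm+i\Omega)=\det P_\pm-\det\Omega$, whence $\det P_\pm\ge\det\Omega>0$. Multiplying $P_-$ and $P_+$ by factors in $(0,1]$, we may assume that the three determinants coincide. By simultaneous diagonalization there are a basis $u_1,u_2$ of $F^\perp$ and $t\ne0$ such that
$$P_+=u_1\otimes u_1+u_2\otimes u_2,\qquad P_-=t^2u_1\otimes u_1+t^{-2}u_2\otimes u_2.$$
As $\det\Omega=\det P_+$, we have $\Omega=\pm(u_2\otimes u_1-u_1\otimes u_2)$. Changing the sign of $u_2$ if necessary, we may assume that the sign is positive. The triple is then \eqref{eq:rays} with $v_1=u_1$ and $v_2=u_2/t$.
\end{proof}

\section{Concluding Remarks}
Within the linear theory of shallow shells, the stiffnesses that can be approached by corrugating a given sheet are exactly those satisfying \eqref{eq:main}. The sheet enters these conditions only through the vertex of the cone and the two numbers $\rho_\pm$. The profiles that we construct oscillate on several well separated scales, and in general their amplitudes diverge as the boundary of the cone is approached.

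Two related questions are not settled here. The first is the description of all the effective tensors when the variance, or the maximum, of the profile is prescribed. Theorem \ref{thm:amplitude} identifies only the optimal upper bounds on $D$ and $S$ under the former constraint. The second is the $G$-closure problem for shells whose slopes are not small. In that setting the bounds have to be modified, since a steep corrugation is easier to bend across its ridges than the flat sheet.

\begin{thebibliography}{99}
\bibitem{AJMT} I. Aganovi\'c, M. Jurak, E. Maru\v si\'c-Paloka, Z. Tutek, Moderately wrinkled plate, \emph{Asymptot. Anal.} 16 (1998), 273--297.
\bibitem{A} G. Allaire, Homogenization and two-scale convergence, \emph{SIAM J. Math. Anal.} 23 (1992), 1482--1518.
\bibitem{AB} G. Allaire, M. Briane, Multiscale convergence and reiterated homogenisation, \emph{Proc. Roy. Soc. Edinburgh Sect. A} 126 (1996), 297--342.
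\bibitem{AM} M. Avellaneda, A. J. Majda, An integral representation and bounds on the effective diffusivity in passive advection by laminar and turbulent flows, \emph{Comm. Math. Phys.} 138 (1991), 339--391.
\bibitem{C} C. R. Calladine, The static-geometric analogy in the equations of thin shell structures, \emph{Math. Proc. Cambridge Philos. Soc.} 82 (1977), 335--351.
\bibitem{CS} M. Camar-Eddine, P. Seppecher, Determination of the closure of the set of elasticity functionals, \emph{Arch. Ration. Mech. Anal.} 170 (2003), 211--245.
\bibitem{CLM} A. V. Cherkaev, K. A. Lurie, G. W. Milton, Invariant properties of the stress in plane elasticity and equivalence classes of composites, \emph{Proc. Roy. Soc. London Ser. A} 438 (1992), 519--529.
\bibitem{CM} P. G. Ciarlet, B. Miara, Justification of the two-dimensional equations of a linearly elastic shallow shell, \emph{Comm. Pure Appl. Math.} 45 (1992), 327--360.
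\bibitem{FM} G. A. Francfort, F. Murat, Homogenization and optimal bounds in linear elasticity, \emph{Arch. Ration. Mech. Anal.} 94 (1986), 307--334.
\bibitem{GP} K. Golden, G. Papanicolaou, Bounds for effective parameters of heterogeneous media by analytic continuation, \emph{Comm. Math. Phys.} 90 (1983), 473--491.
\bibitem{HMP} P. Hern\'andez-Llanos, R. Mahadevan, R. Prakash, Homogenized moderately wrinkled shell theory from 3D Koiter's linear elasticity, arXiv:2601.11384.
\bibitem{KN} A. Ko\v smrlj, D. R. Nelson, Mechanical properties of warped membranes, \emph{Phys. Rev. E} 88 (2013), 012136.
\bibitem{LC} K. A. Lurie, A. V. Cherkaev, Exact estimates of conductivity of composites formed by two isotropically conducting media taken in prescribed proportion, \emph{Proc. Roy. Soc. Edinburgh Sect. A} 99 (1984), 71--87.
\bibitem{M} G. W. Milton, \emph{The Theory of Composites}, Cambridge University Press, 2002.
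\bibitem{M2} G. W. Milton, Some open problems in the theory of composites, arXiv:2008.03394.
\bibitem{MC} G. W. Milton, A. V. Cherkaev, Which elasticity tensors are realizable?, \emph{J. Eng. Mater. Technol.} 117 (1995), 483--493.
\bibitem{MP} G. W. Milton, M. Putinar, A theory of composites perspective on matrix valued Stieltjes functions, arXiv:2206.02926.
\bibitem{N} H. Nassar, A topological counting rule for shells, arXiv:2510.10683.
\bibitem{NW} H. Nassar, A. Weber, Effective isometries of periodic shells, \emph{J. Mech. Phys. Solids} 185 (2024), 105553.
\bibitem{Nov} V. V. Novozhilov, \emph{The Theory of Thin Shells}, Noordhoff, Groningen, 1959.
\bibitem{SFSR} W. Sun, Y. Feng, C. D. Santangelo, D. Z. Rocklin, Geometric mechanics of thin periodic surfaces, arXiv:2510.04821.
\bibitem{T} L. Tartar, Estimations fines des coefficients homog\'en\'eis\'es, in \emph{Ennio De Giorgi Colloquium}, Res. Notes in Math. 125, Pitman, 1985, 168--187.
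\bibitem{V} I. Vel\v ci\'c, Periodically wrinkled plate model of the F\"oppl-von K\'arm\'an type, \emph{Ann. Sc. Norm. Super. Pisa Cl. Sci. (5)} 12 (2013), 275--307.
\end{thebibliography}
\end{document}
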